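\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\setenumerate{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Zp{\mathbb{Z}_{(p)}}
\newcommand\CP{\mathbb{C}\mathrm{P}^\infty}
\newcommand\Hodge{\mathcal{H}}
\newcommand\bk{\bar{\kappa}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Index}{index}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theoremA}{Theorem}
\renewcommand\thetheoremA{\Alph{theoremA}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{keylemma}[equation]{Key Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

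\begin{document}

\title{Madsen's integral Riemann-Roch theorem via finite coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof of the integral Riemann-Roch theorem for
surface bundles which I.~Madsen found in answer to a conjecture of
T.~Akita, \cite{Madsen}, \cite{Akita}.

Consider a bundle $\pi\colon E\to B$ of closed, connected, oriented
surfaces. A metric along the fibers turns them into Riemann surfaces.
The vertical tangent bundle $T$ is then a complex line bundle, and the
spaces $H^1(E_b;\R)$, identified with the spaces of holomorphic
$1$-forms, make up the Hodge bundle $\Hodge$. For $m\geq 1$ let
$s_m\colon K(X)\to H^{2m}(X;\Z)$ be the Newton class. It is additive,
its value on a line bundle $L$ is $c_1(L)^m$, and rationally it is
$m!\,\mathrm{ch}_m$. Three classes in $H^{2m}(B;\Z)$ will be compared:
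\begin{equation}\label{eq:classes}
  s_m(E)=s_m(\Hodge),\qquad
  \kappa_m(E)=\pi_*\bigl(c_1(T)^{m+1}\bigr),\qquad
  \bk_m(E)=s_m\bigl(\pi_*(\bar T-1)\bigr).
\end{equation}
The last one involves the push-forward in $K$-theory, normalised as in
sect.~\ref{sec:transfer}.

Define the Bernoulli numbers $B_n>0$ by
\begin{equation}\label{eq:bernoulli}
  \frac{1}{e^x-1}=\frac1x-\frac12+\sum_{n\geq1}(-1)^{n-1}B_n\frac{x^{2n-1}}{(2n)!},
\end{equation}
and write $B_n/2n=N_n/D_n$ in lowest terms. The relation
\begin{equation*}
  D_n\,s_{2n-1}(E)=(-1)^{n-1}N_n\,\kappa_{2n-1}(E)
\end{equation*}
holds in rational cohomology, \cite{Mumford}, \cite{Morita}, and Akita
conjectured that it holds integrally. This is so for cyclic subgroups of
mapping class groups \cite{AK}, and a multiple of the relation holds for
algebraic families \cite{Pappas}. Madsen showed that the conjecture
fails in general, and proved the following substitute.

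\begin{theoremA}[Madsen]\label{thm:A}
  \leavevmode
  \begin{enumerate}
  \item For every $n\geq1$,
    \begin{equation*}
      2D_n\,s_{2n-1}(E)=2(-1)^nN_n\,\bk_{2n-1}(E)\quad\text{in } H^{4n-2}(B;\Z).
    \end{equation*}
  \item For every prime $p$ and every $m\geq1$,
    \begin{equation*}
      p\bigl(\kappa_m(E)-(-1)^m\bk_m(E)\bigr)=0\quad\text{in } H^{2m}(B;\Zp).
    \end{equation*}
  \end{enumerate}
\end{theoremA}

\begin{remark}
  It is suggested in \cite{Madsen} that the factor $2$ in (i) might be
  removable. We show in sect.~\ref{sec:constants} that it is needed for
  every $n\geq2$. The factor $p$ in (ii) is needed as well.
\end{remark}

The proof starts as Madsen's does, by applying an Adams operation to
$\pi_*(1)$, and it ends with his choice of that operation. The
difficulty lies in between: $s_m$ does not commute with stable maps. In
\cite{Madsen} this is overcome with the Artin-Hasse logarithm, a
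delooping theorem for maps between $K$-theory spaces, the higher torsion
in the homology of $Q(Y)$ as described by Dyer-Lashof and Pontryagin
operations, the splitting of the image of $J$ off $Q(S^0)$, and a
separate calculation at the prime $2$.

None of these is used here. We measure the failure of $s_m$ to commute
with a stable map on the powers $L^j$ of a line bundle, and prove that
the error is killed by $p$ and depends only on $j$ modulo $p$. By the
Barratt-Priddy-Quillen-Segal theorem it is enough to check this for
transfers of finite coverings. There the first assertion is a Sylow
argument, and the second can be read off from the cells of $\CP$. The
argument for the two assertions is the same at all primes.

For finite coverings the first assertion goes back to Evens and Kahn
\cite{EK} and to Fulton and MacPherson \cite[Thm.~23.3]{FM}; we include
the few lines of proof. The principle of reducing to finite coverings is
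also used by Bishop and Zeng \cite{BZ}, in a motivic form, to find the
relations among the Chern classes of the alternating de Rham class of a
smooth projective family. In the present setting this corresponds to
$L=1$.

The remaining sections are:
\begin{itemize}[noitemsep]
\item[2.] The push-forward and the transfer
\item[3.] The main relation
\item[4.] The key lemma
\item[5.] Proof of Theorem~\ref{thm:A}
\item[6.] Discussion of the factors $2$ and $p$
\end{itemize}

\section{The push-forward and the transfer}\label{sec:transfer}

We take $B$ to be a finite connected CW complex. Nothing is lost by
this, since the classifying space for bundles of a given genus has a
model with finite skeleta (\cite{EE}, cf.\ \cite[\S2]{RW}), and a
cohomology class is detected on a skeleton.

For a complex vector bundle $V$ let $\lambda_V\in\tilde K(\Th(V))$ be
the Thom class given by the exterior algebra of $V$. It is
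multiplicative in $V$, and for a line bundle it restricts to $1-V$ on
the zero section. This is the normalisation of \cite[\S4]{Madsen}.

Embed $E$ fiberwise in $B\times\C^r$. When $r$ is large, the vertical
normal bundle $\nu$ has a complex structure complementary to that of
$T$, so that $T\oplus\nu\cong\C^r$. The Pontryagin-Thom collapse
$c_E\colon B_+\wedge S^{2r}\to\Th(\nu)$ defines
$\pi_*\colon K(E)\to K(B)$ by
\begin{equation}\label{eq:push}
  \pi_*(\xi)\,\lambda_{\C^r}=c_E^*(\xi\,\lambda_\nu),
\end{equation}
and likewise in cohomology. The index theorem for families \cite{AS}
says that $\pi_*(W)$ is the complex conjugate of the index bundle of the
fiberwise operator $\bar\partial_{\bar W}$. The kernel of $\bar\partial$
consists of the constants and its cokernel is dual to $\Hodge$, so
\begin{equation}\label{eq:hodge}
  \pi_*(1)=1-\Hodge .
\end{equation}

\begin{remark}
  The definition of $\bk_m$ in \eqref{eq:classes} is that of
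  \cite[(2.4)]{Madsen}, which is the one used in the proofs there. The
  analytic description \cite[(1.5)]{Madsen}, by the index of
  $\bar\partial_{\bar T-1}$, agrees with it provided that $\bar\partial$
  is formed with the conjugate complex structure on the fibers. For the
  given structure that index is $\Hodge+\bar\Hodge-2$, cf.\
  \cite[\S2]{RW}, whose Newton classes vanish rationally.
\end{remark}

Following $c_E$ by the inclusion
$\Th(\nu)\subset\Th(T\oplus\nu)=E_+\wedge S^{2r}$ gives a stable map
$\tau\colon B_+\to E_+$, the Becker-Gottlieb transfer \cite{BG}. The
inclusion pulls the Thom class of $T\oplus\nu$ back to that of $\nu$
times the Euler class of $T$. Hence
\begin{equation}\label{eq:tau}
  \tau^*(\xi)=\pi_*\bigl((1-T)\xi\bigr),\qquad
  \tau^*(a)=\pi_*\bigl(c_1(T)\,a\bigr)
\end{equation}
in $K$-theory and in cohomology, respectively. As $\bar T=T^{-1}$, this
gives
\begin{equation}\label{eq:kappas}
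  \kappa_m(E)=\tau^*s_m(T),\qquad \bk_m(E)=s_m\tau^*(T^{-1}).
\end{equation}

\section{The main relation}\label{sec:relation}

From now on a prime $p$ and an integer $m\geq1$ are fixed, and
cohomology has coefficients in $\Zp$ unless others are shown. For an
integer $k$ prime to $p$, possibly negative, put
\begin{equation*}
  \rho_k(z)=\frac{1-z^k}{1-z},\qquad
  R_k(z)=\frac{1}{1-z}\Bigl(\frac{k}{\rho_k(z)}-1\Bigr)
        =\frac{k}{1-z^k}-\frac{1}{1-z}.
\end{equation*}
Since $\rho_k(1)=k$, the series $\rho_k$ is a unit of $\Zp[[z-1]]$ and
$R_k$ belongs to this ring. Such series can be evaluated at $z=T$ in
$K(E)\otimes\Zp$, because $T-1$ is nilpotent.

The next lemma is a case of the Riemann-Roch formula for Adams
operations. Its second equation is the relation from which
\cite[\S4]{Madsen} starts.

\begin{lemma}\label{lem:adams}
  For $k$ prime to $p$, the following hold in $K(B)\otimes\Zp$:
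  \begin{equation*}
    \psi^k\tau^*(T)=\tau^*(T^k),\qquad
    (k\psi^k-1)\,\pi_*(1)=\tau^*R_k(T).
  \end{equation*}
\end{lemma}

\begin{proof}
  Write $\psi^k\lambda_V=\rho^k(V)\lambda_V$. The class $\rho^k$ turns
  sums into products and equals $\rho_k(V)$ on a line bundle $V$. Thus
  $\rho^k(\C^r)=k^r$ and $\rho^k(\nu)=k^r/\rho_k(T)$. Applying $\psi^k$
  to \eqref{eq:push} and cancelling $k^r$, we get
  \begin{equation*}
    \psi^k\pi_*(\xi)=\pi_*\bigl(\psi^k(\xi)/\rho_k(T)\bigr).
  \end{equation*}
  Now take $\xi=(1-T)T$ and $\xi=1$, and use \eqref{eq:tau}.
\end{proof}

We want to apply $s_m$ to these equations, and so need to know how it
interacts with $\tau^*$. For a stable map $t\colon X_+\to Y_+$ of CW
complexes and $\xi\in K(Y)=[Y,\Z\times BU]$, define the \emph{defect}
\begin{equation*}
  \Delta_t(\xi)=s_m(t^*\xi)-t^*s_m(\xi)\in H^{2m}(X).
\end{equation*}
It is zero if $t$ comes from a map of spaces, and directly from the
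definition
\begin{equation}\label{eq:rules}
  \Delta_{t+t'}(\xi)=\Delta_t(\xi)+\Delta_{t'}(\xi),\qquad
  \Delta_{u\circ t}(\xi)=\Delta_t(u^*\xi)+t^*\Delta_u(\xi).
\end{equation}
In particular it is natural for maps of spaces on either side.

\begin{keylemma}\label{lem:key}
  Let $X$ be a connected CW complex, $t\colon X_+\to\CP_+$ a stable map,
  and $L$ the universal line bundle. For $j\in\Z$, the class
  $\Delta_t(L^j)$ is annihilated by $p$ and depends only on the residue
  of $j$ modulo $p$.
\end{keylemma}

The next section is devoted to its proof.

\section{The key lemma}\label{sec:key}

A finite covering $f\colon Y\to X$ has a transfer, a stable map
$\tr(f)\colon X_+\to Y_+$. We use its standard properties,
\cite[Ch.~4]{AdamsILS}. It is compatible with pull-back and with
composition of coverings, it is the sum of the transfers of the
components of $Y$, and it is the identity when $f$ is. In cohomology,
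$\tr(f)^*f^*$ is multiplication by the number of sheets.

\begin{lemma}[cf.\ \cite{EK}, \cite{FM}]\label{lem:cover}
  If $f\colon Y\to X$ is a finite covering of a connected CW complex,
  then $p\,\Delta_{\tr(f)}(\xi)=0$ for all $\xi\in K(Y)$.
\end{lemma}

\begin{proof}
  Suppose first that $f$ is a principal $\Z/p$-covering. Its pull-back
  along $f$ is a trivial covering, whose transfer is a sum of maps of
  spaces and so has no defect. Hence $f^*\Delta_{\tr(f)}(\xi)=0$, and
  applying $\tr(f)^*$ gives the claim.

  Suppose next that the monodromy group of $f$ is a $p$-group. Any
  subgroup of a $p$-group is joined to the whole group by a chain of
  subgroups, each normal of index $p$ in the next. So each component of
  $Y$ is a tower of principal $\Z/p$-coverings over $X$, and the claim
  follows from \eqref{eq:rules}.

  In general, a Sylow $p$-subgroup of the monodromy group determines a
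  connected covering $q\colon X'\to X$ of degree prime to $p$. The
  previous case applies to the pull-back of $f$ to $X'$, and $q^*$ is
  injective on $p$-local cohomology.
\end{proof}

Write $Z=\CP$, and consider for $d\geq1$ the $d$-sheeted covering
\begin{equation*}
  f_d\colon Y_d=E\Sigma_d\times_{\Sigma_d}\bigl(Z^d\times\{1,\dots,d\}\bigr)
  \longrightarrow X_d=E\Sigma_d\times_{\Sigma_d}Z^d .
\end{equation*}
Let $e_d\colon Y_d\to Z$ send $[w;z_1,\dots,z_d;i]$ to $z_i$, and let
\begin{equation*}
  t_d=e_d\circ\tr(f_d)\colon (X_d)_+\to Z_+ .
\end{equation*}
For any space $X$, denote by $c$ the constant map from $X$ to the base
point of $Z$. The stable map $t_d-dc$ has degree zero, so its adjoint is
a map
\begin{equation*}
  a_d\colon X_d\to Q_0
\end{equation*}
into the zero component of $Q(Z_+)=\Omega^\infty\Sigma^\infty(Z_+)$. The
following classical theorem, valid for any connected CW complex $Z$, is
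all that we need to know about this space.

\begin{theorem}[Barratt-Priddy, Quillen, Segal]\label{thm:BPQ}
  The maps $a_d$ are compatible up to homotopy with the maps
  $X_d\to X_{d+1}$ which insert the base point, and they induce an
  isomorphism
  \begin{equation*}
    \colim_d H_*(X_d;\Z)\xrightarrow{\ \cong\ }H_*(Q_0;\Z).
  \end{equation*}
\end{theorem}

See \cite{BP} and \cite[\S3]{Segal}, and for the description of the maps
by transfers, \cite{KP} and \cite[Ch.~4]{AdamsILS}.

\begin{proof}[Proof of Key Lemma~\ref{lem:key}]
  We first reduce to the maps $t_d$. Let $u\colon (Q_0)_+\to Z_+$ be the
  stable map adjoint to the inclusion $Q_0\subset Q(Z_+)$. If $t$ has
  degree $l$, then $t-lc=u\circ a$, where $a\colon X\to Q_0$ is the
  adjoint of $t-lc$. Since $c$ has no defect, \eqref{eq:rules} gives
  \begin{equation*}
    \Delta_t(L^j)=a^*\Delta_u(L^j),\quad\text{and in particular}\quad
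    \Delta_{t_d}(L^j)=a_d^*\Delta_u(L^j).
  \end{equation*}
  By Theorem~\ref{thm:BPQ}, $Q_0$ has the cohomology of the telescope of
  the $X_d$. The kernel of
  \begin{equation*}
    (a_d^*)\colon H^{2m}(Q_0)\to\prod_d H^{2m}(X_d)
  \end{equation*}
  is therefore $\varprojlim^1H^{2m-1}(X_d)$. Each $X_d$ has finite type
  and no rational cohomology in odd degrees, so the groups
  $H^{2m-1}(X_d)$ are finite and the kernel is zero. Consequently, if
  the key lemma holds for all $t_d$, then it holds for $u$, and hence
  for every $t$.

  For $t=t_d$ we have $\Delta_{t_d}(L^j)=\Delta_{\tr(f_d)}(e_d^*L^j)$,
  and Lemma~\ref{lem:cover} shows that $p$ annihilates this class.

  To see how it depends on $j$, choose a cellular map
  $\phi_j\colon Z\to Z$ with $\phi_j^*L=L^j$, and let $\Phi_j$ be the
  induced self-map of $X_d$. Naturality of the transfer gives
  $t_d\circ\Phi_j=\phi_j\circ t_d$, so
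  \begin{equation*}
    \Delta_{t_d}(L^j)=\Phi_j^*\Delta_{t_d}(L).
  \end{equation*}
  The cells of $Z^d$ all have even dimension. The cellular chain complex
  of $X_d$ is thus a direct sum of subcomplexes,
  \begin{equation*}
    C_*(X_d)=\bigoplus_{b\geq0}C_*(E\Sigma_d)\otimes_{\Sigma_d}C_{2b}(Z^d).
  \end{equation*}
  As $\phi_j$ has degree $j^i$ on the $2i$-cell of $Z$, the map $\Phi_j$
  multiplies the $b$'th summand by $j^b$ (with $0^0=1$). Decompose
  $\Delta_{t_d}(L)=\delta_0+\dots+\delta_m$ accordingly. The sum is
  direct, so $p\delta_b=0$ for each $b$, and
  \begin{equation*}
    \Delta_{t_d}(L^j)=\sum_{b=0}^m j^b\delta_b
  \end{equation*}
  depends only on $j$ modulo $p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

We apply the key lemma to $\tau$ followed by the classifying map
$E\to\CP$ of $T$. It says that the class
\begin{equation}\label{eq:defect}
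  \Delta_\tau(T^j)=s_m\tau^*(T^j)-j^m\kappa_m(E)
\end{equation}
is killed by $p$ and depends only on $j$ modulo $p$. By
\eqref{eq:kappas}, the case $j=-1$ is part (ii) of the theorem.

For part (i) we need one more step. Recall that
$s_m\psi^k=k^ms_m$ for all integers $k$, by the splitting principle.

\begin{lemma}\label{lem:series}
  Let $m$ be odd. For every $h\in\Zp[[z-1]]$,
  \begin{equation*}
    s_m\tau^*h(T)=-\frac{d^m}{dx^m}h(e^x)\Big|_{x=0}\cdot\bk_m(E).
  \end{equation*}
\end{lemma}

\begin{proof}
  Put $\mu(j)=s_m\tau^*(T^j)$. We claim that
  \begin{equation}\label{eq:mu}
    \mu(j)=j^m\mu(1)\quad\text{for all } j\in\Z.
  \end{equation}
  For $j$ prime to $p$ this is the first equation of
  Lemma~\ref{lem:adams}. The second equation with $k=-1$, where
  $R_{-1}=-1$, reads $\tau^*(1)=(1+\psi^{-1})\pi_*(1)$. Since $m$ is
  odd, it gives $\Delta_\tau(1)=\mu(0)=0$. If $p$ divides $j$, we
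  conclude that $\Delta_\tau(T^j)=0$, and also $j^m\Delta_\tau(T)=0$.
  By \eqref{eq:defect} these two equations say that
  $\mu(j)=j^m\kappa_m(E)=j^m\mu(1)$. This proves \eqref{eq:mu}.

  In particular $\bk_m(E)=\mu(-1)=-\mu(1)$, so \eqref{eq:mu} is the
  lemma for $h=z^j$. By linearity the lemma holds for polynomials. It
  then holds for all $h$, because both sides vanish on multiples of a
  high power of $z-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\,\textup{(i)}]
  Let $m=2n-1$ and let $k$ be prime to $p$. By \eqref{eq:bernoulli},
  \begin{equation*}
    R_k(e^x)=\frac{1}{e^x-1}-\frac{k}{e^{kx}-1},\qquad
    \frac{d^m}{dx^m}R_k(e^x)\Big|_{x=0}=(-1)^n(k^{2n}-1)\frac{B_n}{2n}.
  \end{equation*}
  Apply $s_m$ to the second equation of Lemma~\ref{lem:adams}. On the
  left, \eqref{eq:hodge} gives $-(k^{2n}-1)s_m(E)$, and on the right we
  use Lemma~\ref{lem:series}. The result is
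  \begin{equation}\label{eq:final}
    \frac{k^{2n}-1}{D_n}\,\Bigl(D_n\,s_{2n-1}(E)-(-1)^nN_n\,\bk_{2n-1}(E)\Bigr)=0 .
  \end{equation}
  By von Staudt's theorem \cite[\S2]{AdamsJ}, the $p$-adic valuation
  $v_p(D_n)$ is $1+v_p(2n)$ if $p-1$ divides $2n$, and is zero
  otherwise. For odd $p$, let $k$ be a primitive root modulo $p^2$; then
  $v_p(k^{2n}-1)=v_p(D_n)$. For $p=2$, let $k=3$; then
  $v_2(k^{2n}-1)=2+v_2(2n)=1+v_2(D_n)$.

  In both cases the first factor in \eqref{eq:final} divides $2$ in
  $\Zp$. So (i) holds after localisation at each prime, and therefore in
  the finitely generated group $H^{4n-2}(B;\Z)$.
\end{proof}

\section{Discussion of the factors $2$ and $p$}\label{sec:constants}

Actions of finite groups suffice to show that neither factor can be
dropped from Theorem~\ref{thm:A}.

\begin{proposition}
  \leavevmode
  \begin{enumerate}
  \item For each $n\geq2$ there are surface bundles of arbitrarily large
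    genus with $D_n\,s_{2n-1}(E)\neq(-1)^nN_n\,\bk_{2n-1}(E)$.
  \item For each prime $p$ there are a surface bundle and an integer $m$
    such that $\kappa_m(E)-(-1)^m\bk_m(E)$ has order exactly $p$ in
    $H^{2m}(B;\Zp)$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let a finite group $G$ act faithfully and holomorphically on a closed
  Riemann surface $F$, and let $E\to B$ be the restriction of
  $EG\times_GF\to BG$ to a skeleton of large dimension. Then
  $\pi_*(\bar T-1)$ is associated with a virtual representation $V$, the
  conjugate of the equivariant index of $\bar\partial_{T-1}$. Its
  dimension is $\chi(F)$. By the holomorphic Lefschetz formula
  \cite{AB}, its character at $\gamma\neq1$ is $\sum_y\bar\zeta_y$,
  where $y$ runs over the fixed points of $\gamma$ and $\zeta_y$ is the
  eigenvalue of $\gamma$ on $T_yF$. Write $\reg$ for the regular
  representation.

  Let $G=(\Z/2)^2$ act on $S^2$ by the half-turns about the coordinate
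  axes, and attach $l$ free orbits of handles to get a surface $F$ of
  genus $4l$, with an invariant complex structure. Each involution has
  two fixed points, so $V=(1-2l)\reg-2$. If $v$ and $w$ are the first
  Chern classes of two distinct non-trivial characters, then
  \begin{equation*}
    \bk_m(E)\equiv v^m+w^m+(v+w)^m \pmod 2 .
  \end{equation*}
  The classes $v$ and $w$ are algebraically independent in
  $H^*(BG;\Z/2)$, and for odd $m\geq3$ the monomial $v^{m-1}w$ occurs
  with coefficient $1$. So $\bk_m(E)$ is non-zero modulo $2$. As $D_n$
  is even and $N_n$ is odd, this proves (i).

  For $l=0$, $E$ is the sphere bundle of an oriented $3$-plane bundle,
  and $c_1(T)^2$ is the pull-back of its first Pontryagin class. Hence
  $\kappa_m(E)=0$ for odd $m$, which proves (ii) for $p=2$.

  For odd $p$, let $G=\Z/p$ act freely on a surface of genus $p+1$. Then
  $V=-2\reg$, and with $v$ a generator of $H^2(BG;\Z)$,
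  \begin{equation*}
    \bk_{p-1}(E)=-2\sum_{j=1}^{p-1}(jv)^{p-1}=2v^{p-1}\neq0 .
  \end{equation*}
  But $c_1(T)$ is pulled back from the surface $F/G$, so its square
  vanishes and $\kappa_{p-1}(E)=0$.
\end{proof}

\end{document}
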